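\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Result}[thm]{Result}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\orb}{\mathcal O}
\newcommand{\Met}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{Can one hear the singularities of a generic orbifold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed orbifold with nonempty singular set, equipped with a generic Riemannian metric, is not Laplace isospectral to any closed Riemannian manifold. Nothing is assumed about the dimension, the singular strata, the isotropy groups or the manifold. The same holds for the spectrum of the Hodge Laplacian on $p$-forms, for each $p$ separately, except in one middle-degree case where the singularities contribute nothing to the heat expansion. The proof uses heat invariants of arbitrarily high order. We also determine exactly which orbifolds are distinguished from manifolds, for every metric, by the heat invariants of all the Hodge Laplacians together: those that are not locally orientable or have a singular stratum of codimension two.
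\end{abstract}

\maketitle

\section{Introduction}

A $d$-dimensional Riemannian orbifold looks locally like the quotient of a Riemannian $d$-manifold by a finite group of isometries acting effectively. The images of the points with nontrivial isotropy form the singular set, and the orbifold is a manifold when this set is empty. Throughout, orbifolds and manifolds are closed and connected, and metrics are smooth.

The Hodge Laplacian $\Delta^p$ on the $p$-forms of a Riemannian orbifold has discrete spectrum, called the \emph{$p$-spectrum}. Orbifolds with the same $p$-spectrum are \emph{$p$-isospectral}. We address two basic questions in the spectral geometry of orbifolds.
\begin{enumerate}
\item For a given $p$, and above all for $p=0$, can an orbifold with singularities be $p$-isospectral to a manifold?
\item Which singularities are detected when all the $p$-spectra are used together?
\end{enumerate}

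The known positive results are of two kinds. Those of the first kind restrict the singular set. Dryden, Gordon, Greenwald and Webb \cite{DGGW08} showed that the $0$-spectrum detects primary strata of odd codimension, and Richardson and Stanhope \cite{RS20} showed that it detects local orientability. Gittins, Gordon, Khalile, Membrillo Solis, Sandoval and Stanhope \cite{Part1} proved that the $0$-spectrum and the $1$-spectrum together detect singular sets of codimension at most three. The sequel \cite{Part2}, by Gittins, Gordon, Membrillo Solis, Rossetti, Sandoval and Stanhope, is our starting point. It shows that the $p$-spectrum alone detects a singular set of odd codimension $k$ unless $k$ is a zero of the Krawtchouk polynomial $K^d_p$. For each such zero, odd or even, it exhibits a flat orbifold that is $p$-isospectral to a flat manifold.

Results of the second kind assume a relation between the orbifold and the manifold. They are required to have a common Riemannian cover of a suitable type \cite{GR03,GR21}, to have isospectral finite covers \cite{S10}, or to be length-commensurable locally symmetric spaces \cite{LM17}. See \cite{Part2} for versions of the first two results for $p$-forms.

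The difficulty lies in strata of even codimension. They contribute to the same terms of the heat expansion as the curvature does, so a manifold with different curvature might imitate them. We show that for a generic metric on the orbifold no manifold can do so.

\subsection{Main Results}

Let $\Met(\orb)$ be the space of Riemannian metrics on $\orb$ with the $C^\infty$ topology. A property holds for a \emph{generic} metric if it holds on a countable intersection of open dense subsets of $\Met(\orb)$. Such an intersection is dense. Generic functions in $C^\infty(\orb)$ are defined in the same way.

\subsubsection{Results for arbitrary $p$-spectra}

\begin{Result}\label{res:p}
Let $\orb$ be a $d$-dimensional orbifold with nonempty singular set and let $0\le p\le d$. If $p=\frac d2$, assume that some isotropy group contains a nontrivial orientation-preserving element. Then for a generic metric $g$, the orbifold $(\orb,g)$ is not $p$-isospectral to any Riemannian manifold. (See Theorem~\ref{thm:generic}.)
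\end{Result}

In particular, outside the middle degree, each of the flat orbifolds of \cite{Part2} has arbitrarily small perturbations that are $p$-isospectral to no manifold at all. The case excluded in Result~\ref{res:p} is the setting of the examples of Gordon and Rossetti \cite{GR03}. There the singular set makes no contribution to the heat expansion, whatever the metric. (See Remark~\ref{rem:middle}.)

The proof compares two counts of derivatives. On a manifold, the $j$th heat invariant depends on $j$ derivatives of the metric, and its leading part is a definite quadratic form. It therefore satisfies a one-sided bound in terms of the volume and the maximum of the curvature. We show that the contribution of a singular stratum depends on roughly $2j$ derivatives, and linearly on the highest ones. A small perturbation near the stratum can thus make this contribution as large as we like, with the sign that a manifold cannot match.

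The definiteness of the leading part goes back to Osgood, Phillips and Sarnak \cite{OPS88} and Gilkey \cite{G88}. It was used in \cite{OPS88} and by Brooks, Perry and Petersen \cite{BPP92} to prove compactness theorems. Van den Berg, Gilkey and Kirsten \cite{BGK11} used successive small perturbations to make the heat invariants of a manifold grow arbitrarily fast. For cone points of surfaces, a term linear in derivatives of the curvature appears in a computation of Schueth \cite{Sch19}.

\subsubsection{Results for the $0$-spectrum}

For functions we can perturb whole families of metrics at once, using a single conformal factor.

\begin{Result}\label{res:0}
Let $\orb$ be an orbifold with nonempty singular set, and let $\mathcal K\subset\Met(\orb)$ be a countable union of compact sets. For a generic $u\in C^\infty(\orb)$, none of the metrics $e^{2u}g$ with $g\in\mathcal K$ is $0$-isospectral to a Riemannian manifold. (See Theorem~\ref{thm:families}.)
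\end{Result}

Thus the singularities are generically audible within every conformal class. Moreover the exceptional metrics have infinite codimension, in the sense that any continuous family with finitely many parameters can be pushed off them.

\subsubsection{Results for all the spectra together}

Our last result shows that the genericity assumption cannot be removed by any argument based on heat invariants alone, even one that uses every degree $p$.

\begin{Result}\label{res:all}
For an orbifold $\orb$ with nonempty singular set, the following are equivalent. (See Theorem~\ref{thm:negative}.)
\begin{enumerate}
\item $\orb$ is locally orientable and its singular set has codimension at least four.
\item There are a metric on $\orb$ and a Riemannian manifold $M$ whose heat traces on $p$-forms have the same asymptotic expansion for every $p$.
\end{enumerate}
\end{Result}

So the theorems of \cite{DGGW08,RS20,Part1} cover every orbifold whose singularities the Hodge heat invariants detect for all metrics. Result~\ref{res:all} concerns heat expansions and does not assert isospectrality. We do not decide whether some nongeneric singular orbifold shares all its Hodge spectra with a manifold.

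\subsection{Plan of the paper}
Section~\ref{sec:prelim} collects the facts about heat invariants and Krawtchouk polynomials that we need. Section~\ref{sec:neg} proves Result~\ref{res:all}. Section~\ref{sec:pos}, which is independent of Section~\ref{sec:neg}, proves Results~\ref{res:p} and~\ref{res:0}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We refer to \cite{DGGW08,Part1} for background on orbifolds. Each point has a chart $(\widetilde U,\Gamma)$ in which the isotropy group $\Gamma\subset O(d)$ acts linearly. The fixed set of $\gamma\in\Gamma$ has even codimension if and only if $\gamma$ preserves orientation. We write $\Gamma^+=\Gamma\cap SO(d)$. The orbifold is \emph{locally orientable} if $\Gamma=\Gamma^+$ at every point.

The curvature tensor, Ricci tensor and scalar curvature are denoted by $R$, $\Ric$ and $\tau$, and $\|\cdot\|$ is the $L^2$ norm. We write $\Delta^p=\nabla^*\nabla-E$ and let $\Omega$ be the curvature of the bundle of $p$-forms. Both $E$ and $\Omega$ are linear in $R$. An $l$th covariant derivative of $R$, $E$ or $\Omega$ has \emph{weight} $l+2$, and weights add in products.

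\subsection{Heat asymptotics on orbifolds}\label{ss:heat}
We recall the following from \cite{DGGW08} and \cite[Section 3]{Part1}, which build on \cite{D76,DP77}. In a chart $(\widetilde U,\Gamma)$, the pointwise trace of the heat kernel on the diagonal is, up to $O(t^\infty)$,
\begin{equation}\label{eq:kernel}
\sum_{\gamma\in\Gamma}\tr\big(\gamma^*K(t,\gamma x,x)\big),\qquad
K(t,x,y)\sim(4\pi t)^{-d/2}e^{-\operatorname{dist}(x,y)^2/4t}\sum_{i\ge0}u_i(x,y)t^i .
\end{equation}
Here $K$ is the usual local parametrix on $\widetilde U$. The same sum over $\Gamma$ describes the kernel and its derivatives near the diagonal, uniformly in compact families of metrics. Integration gives
\begin{equation}\label{eq:expansion}
\Tr e^{-t\Delta^p}\sim(4\pi t)^{-d/2}\sum_{l\ge0}c^p_l\,t^{l/2}\qquad(t\to0^+).
\end{equation}
The dimension and the \emph{heat invariants} $c^p_l$ are determined by the $p$-spectrum.

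The identity elements contribute to $c^p_{2j}$ the same integral $a^p_j$ of a universal curvature polynomial of weight $2j$ as on a manifold. In particular \cite{P70},
\begin{equation}\label{eq:a01}
a^p_0=\binom dp\vol,\qquad a^p_1=\left(\frac16\binom dp-\binom{d-2}{p-1}\right)\int\tau .
\end{equation}
An element $\gamma\ne1$ whose fixed set $W$ has codimension $k$ contributes to $c^p_{k+2i}$, for each $i\geq 0$, the integral over $W$ of a density of the form
\begin{equation}\label{eq:density}
\tr_{\wedge^p}(\gamma\,U_i).
\end{equation}
Here $U_i$ is a universal polynomial of weight $2i$ in the components of $R$, $E$, $\Omega$ and their covariant derivatives. Its coefficients depend only on $\gamma$ and $|\Gamma|$, and $U_0$ is a positive scalar. The integrand of $a^p_i$ also has the form \eqref{eq:density}, with $\gamma=1$.

Thus $c^p_l$ for odd $l$ comes from the orientation-reversing elements, and it vanishes on manifolds. For even indices we write
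\[
c^p_{2j}=a^p_j+s^p_j,
\]
where $s^p_j$ is the total contribution of the nontrivial orientation-preserving elements. All these quantities are continuous on $\Met(\orb)$ and real analytic along line segments in $\Met(\orb)$. Replacing $g$ by $\lambda^2g$ multiplies $a^p_j$ and $s^p_j$ by $\lambda^{d-2j}$.

\subsection{Leading terms of the heat invariants}\label{ss:leading}
Let $d\ge2$ and $j\ge3$, and put $D=\nabla^{j-2}$. We write $\equiv$ for equality modulo universal linear combinations of integrals of complete contractions
\begin{equation}\label{eq:cubic}
\int\nabla^{i_1}R*\dots*\nabla^{i_r}R,\qquad r\ge3,\quad i_1+\dots+i_r=2(j-r).
\end{equation}
After integrating by parts, we may assume that each $i_l\le j-r$. The formula of Avramidi \cite{A90} and Branson, Gilkey and \O rsted \cite{BGO90} states that, with $\kappa_j=\frac{j!}{2(2j+1)!}$,
\begin{multline*}
(-1)^ja^p_j\equiv\kappa_j\int\tr\Big\{(j^2-j-1)|D\tau|^2+2|D\Ric|^2+4(2j+1)(j-1)\,D\tau\cdot DE\\
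+2(2j+1)\,D\Omega\cdot D\Omega+4(4j^2-1)\,DE\cdot DE\Big\}.
\end{multline*}
On $p$-forms one has the algebraic identities (see \cite{P70,G95})
\begin{gather*}
\tr E=-\tbinom{d-2}{p-1}\tau,\qquad \tr(\Omega\cdot\Omega)=-\tbinom{d-2}{p-1}|R|^2,\\
\tr E^2=\tbinom{d-2}{p-1}|\Ric|^2+\tbinom{d-4}{p-2}\big(|R|^2-4|\Ric|^2+\tau^2\big),
\end{gather*}
where the last bracket vanishes for $d\le3$. They apply equally to covariant derivatives of $R$. The second Bianchi identity gives
\begin{equation}\label{eq:bianchi}
\|DR\|^2\equiv4\|D\Ric\|^2-\|D\tau\|^2 .
\end{equation}
Put $J=j^2-j-\frac34$ and $\nu=\binom{d-2}{p-1}/\binom dp=\frac{p(d-p)}{d(d-1)}$. Substituting, we obtain
\begin{equation}\label{eq:leading}
(-1)^ja^p_j\equiv\kappa_j\binom dp\Big[\big(J-\tfrac14\big)\|D\tau\|^2+2\|D\Ric\|^2+8\nu J\big(2\|D\Ric\|^2-\|D\tau\|^2\big)\Big].
\end{equation}
When $d=3$, Patodi's formula for $a^p_2$ \cite{P70} says that \eqref{eq:leading} also holds for $j=2$, with equality.

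Integration by parts is valid on orbifolds, so \eqref{eq:leading} holds there too. Since it involves at most $j-2$ derivatives of the curvature,
\begin{equation}\label{eq:cont}
a^p_j\text{ is continuous for the $C^j$ topology on metrics.}
\end{equation}

\subsection{Krawtchouk polynomials}
For integers $0\le k\le d$, the values of the Krawtchouk polynomials are given by
\[
\sum_pK^d_p(k)\,y^p=(1-y)^k(1+y)^{d-k}.
\]
So $K^d_p(k)$ is the trace on $\wedge^p\R^d$ of an orthogonal involution whose fixed set has codimension $k$. They satisfy the standard recurrence (see \cite{KL96})
\begin{equation}\label{eq:rec}
(d-k)K^d_p(k+1)-(d-2p)K^d_p(k)+kK^d_p(k-1)=0 .
\end{equation}

\begin{lem}\label{lem:kraw}
If $p\ne\frac d2$ and $K^d_p(k)=0$, then $2\le k<d$ and $K^d_p(k-2)\ne0$.
\end{lem}

\begin{proof}
We have $K^d_p(0)=\pm K^d_p(d)=\binom dp$ and $dK^d_p(1)=(d-2p)\binom dp$, so $2\le k<d$. If $K^d_p(k-2)=0$, then \eqref{eq:rec} at $k-1$ gives $K^d_p(k-1)=0$. Running the recurrence downwards gives $K^d_p(0)=0$, which is false.
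\end{proof}

\section{Negative Results}\label{sec:neg}

We write $\chi(\orb)$ for the Euler characteristic of the underlying space of $\orb$.

\begin{thm}\label{thm:negative}
Let $\orb$ be a $d$-dimensional orbifold with nonempty singular set.
\begin{enumerate}
\item Suppose that $\orb$ is locally orientable and that its singular set has codimension at least four. Let $M$ be any $d$-manifold with $\chi(M)=\chi(\orb)$. Then there are metrics on $\orb$ and $M$ such that $c^p_l(\orb)=c^p_l(M)$ for all $p$ and $l$.
\item In all other cases, no metric on $\orb$ has the same heat invariants as a manifold for both $p=0$ and $p=1$.
\end{enumerate}
\end{thm}

A manifold $M$ as in part (1) always exists. For odd $d$, local orientability gives $\chi(\orb)=0$. For even $d\ge4$, every integer is the Euler characteristic of a connected sum of copies of $\R P^d$ and $S^2\times S^{d-2}$.

Part (2) is known. If $\orb$ is not locally orientable, let $k$ be the least codimension of the fixed set of an orientation-reversing isotropy element. Then $k$ is odd and $c^0_k>0$ \cite{DGGW08,RS20}. If the singular set has codimension at most three, then \cite[Theorem 1.1]{Part1} applies.

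To prove part (1), we first find the linear relations that the heat invariants must satisfy. We then show that small bumps in flat regions can change the invariants in every direction these relations allow.

\subsection{Linear relations among the heat invariants}

\begin{nota}
Let $H_j=\sum_pc^p_{2j}\,y^p$, and put $w=y/(1+y)^2$ and $e=\lfloor\frac{d-1}2\rfloor$. Define spaces of polynomials in $y$ by
\[
V_1=\R\,(1+y)^d(1-6w),\qquad V_j=\big\{(1+y)^dP(w):\deg P\le\min(j,e)\big\}\quad(j\ne1).
\]
For $j\ne1$, the space $V_j$ consists of the polynomials $H$ with $y^dH(1/y)=H(y)$ that are divisible by $(1+y)^{\max(d-2j,1)}$.
\end{nota}

\begin{lem}\label{lem:relations}
Let $\orb$ and $\orb'$ be locally orientable Riemannian $d$-orbifolds with $\chi(\orb)=\chi(\orb')$, whose singular sets are empty or of codimension at least four. Then $H_j(\orb)-H_j(\orb')\in V_j$ for all $j$.
\end{lem}

\begin{proof}
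For $j\le1$ there is no singular contribution, and the claim follows from \eqref{eq:a01}. In each chart the Hodge star commutes with $\Gamma$, so $y^dH_j(1/y)=H_j(y)$. The McKean--Singer formula $\sum_p(-1)^p\Tr e^{-t\Delta^p}=\chi$ shows that $H_j(\orb)-H_j(\orb')$ vanishes at $y=-1$.

It remains to show that $(1+y)^{d-2j}$ divides $H_j$ when $2j<d$. We use the cancellation argument of local index theory, which goes back to Patodi. Let $\gamma$, possibly the identity, have a fixed set $W$ of dimension $n=d-k$, and let $k+2i=2j$. Take an orthonormal coframe $(e_a)$ whose first $n$ members are tangent to $W$. Let $\epsilon_a$ and $\iota_a$ be exterior and interior multiplication by $e_a$.

Each component of a covariant derivative of $E$ or $\Omega$ is a combination of products of at most four of the Clifford generators $\epsilon_a\pm\iota_a$. Hence $U_i$ is a combination of products $\omega$ of at most $4i$ distinct generators. Consider $\sum_py^p\tr_{\wedge^p}(\gamma\omega)$ and an index $a\le n$. If $\omega$ contains exactly one of $\epsilon_a\pm\iota_a$, the trace is zero. If it contains neither, the direction $e_a$ contributes a factor $1+y$. It can contain both for at most $2i$ indices. So the sum is divisible by $(1+y)^{n-2i}=(1+y)^{d-2j}$.
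\end{proof}

\subsection{Changing the heat invariants by bumps}

From now on in this section $d\ge4$. Let $g_0$ be the Euclidean metric. A \emph{bump} is a smooth symmetric $2$-tensor $h$ with compact support in the open unit ball of $\R^d$. If $g_0+h$ is a metric, inserting it into a flat ball changes $H_j$ by an amount $\delta_j(h)$ that depends only on $h$. By Lemma~\ref{lem:relations}, $\delta_j(h)\in V_j$. If $h^\lambda$ has components $h_{ab}(x/\lambda)$, then
\begin{equation}\label{eq:scale}
\delta_j(h^\lambda)=\lambda^{d-2j}\delta_j(h).
\end{equation}
Put $N=e+2$. It is essential below that $N$ does not depend on $j$.

\begin{lem}\label{lem:span}
For every $j$, the space $V_j$ is spanned by the Taylor coefficients of orders $1,\dots,N$ at $a=0$ of the curves $a\mapsto\delta_j(ah)$, where $h$ ranges over all bumps.
\end{lem}

\begin{proof}
The case $j=0$ is clear, so let $j\ge1$. Let $\Lambda$ be a linear functional on polynomials that annihilates all these coefficients. We show that it annihilates $V_j$.

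On manifolds, $F=\Lambda(H_j)$ is the integral of a universal curvature polynomial. Its gradient $G$ with respect to the metric is a natural tensor of weight $2j$. By polarization, our hypothesis gives $G(g_0+ah)=O(a^N)$ pointwise for every bump $h$. At the center of normal coordinates, $G$ is a polynomial in the Taylor coefficients of $g-g_0$. These coefficients range over a vector space, and each has weight at least two. Every monomial of $G$ therefore has at least $N$ factors. This has two consequences:
\begin{itemize}
\item if $j<N$, then $G=0$;
\item in all cases $G=O(\lambda^{2j-2N})$ as $\lambda\to\infty$ for any family of metrics satisfying $\nabla^lR=O(\lambda^l)$ for all $l\ge0$.
\end{itemize}

On $T^3=\R^3/2\pi\Z^3$, for large integers $\lambda$, consider
\[
g^\pm_\lambda=g_0+\lambda^{-2}\cos(\lambda x_3)\,(dx_1^2\pm dx_2^2).
\]
These metrics satisfy $\nabla^lR=O(\lambda^l)$. To leading order their Ricci tensors are $\cos(\lambda x_3)$ times $\operatorname{diag}(\frac12,\frac12,1)$ and $\operatorname{diag}(\frac12,-\frac12,0)$, respectively. For $i\ge2$, equation \eqref{eq:leading} gives
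\[
H_i(T^3,g^\pm_\lambda)=\lambda^{2i-4}\big((1+y)^3Q^\pm_i(w)+o(1)\big).
\]
With $J=i^2-i-\frac34$, the polynomials $Q_i^+$ and $Q_i^-$ are nonzero multiples of $J+\frac12-2Jw$ and $1+8Jw$. They span the polynomials of degree at most one in $w$.

Let $0\le r\le e-1$ and $i=j-r\geq1$. Let $X$ be the Riemannian product of $r$ round $2$-spheres of radii $\ell_1,\dots,\ell_r$, a fixed flat torus of dimension $d-3-2r$, and $(T^3,\ell^2g^\pm_\lambda)$. The derivative $\partial_\ell F(X)$ is an integral of components of $G$, so it is $O(\lambda^{2j-2N})$ for fixed $\ell_1,\dots,\ell_r,\ell$.

The series $\sum_jH_jt^j$ is multiplicative under Riemannian products. Hence $\partial_\ell F(X)$ is a Laurent polynomial in $\ell_1,\dots,\ell_r,\ell$, with exponents in a fixed finite set, and each of its coefficients is $O(\lambda^{2j-2N})$. The term independent of $\ell_1,\dots,\ell_r$ arises by taking $H_1$ from each sphere. Since $3-2i\neq0$, we obtain
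\begin{equation}\label{eq:test}
\Lambda\big((1+y)^{d-3}(1-6w)^rH_i(T^3,g^\pm_\lambda)\big)=O(\lambda^{2j-2N}).
\end{equation}
Now $2i-4>2j-2N$. So when $i\ge2$, the functional $\Lambda$ annihilates $(1+y)^d(1-6w)^rQ^\pm_i(w)$. For $j\ge2$, letting $r$ run from $0$ to $\min(j-2,e-1)$, we see that $\Lambda$ annihilates $(1+y)^dP(w)$ whenever $\deg P\le\min(j-1,e)$. This completes the proof if $j>e$.

If $1\le j\le e$, then $G=0$. Repeat the argument with $r=j-1$ and with the round $S^3$ in place of $T^3$. The right side of \eqref{eq:test} is now zero, so $\Lambda$ also annihilates $(1+y)^d(1-6w)^j$.
\end{proof}

\begin{lem}\label{lem:correct}
Fix $j$ and write $\delta=(\delta_0,\dots,\delta_j)$. Every sufficiently small $v\in V_0\oplus\dots\oplus V_j$ can be written as $v=\sum_\alpha\pm\delta(h_\alpha)$. The number of bumps $h_\alpha$ is independent of $v$, and $\|h_\alpha\|_{C^r}=O(|v|^{1/N})$ for each $r$.
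\end{lem}

\begin{proof}
By \eqref{eq:scale}, the span of the Taylor coefficients of orders at most $N$ of the curves $\delta(ah)$ is invariant under the maps that multiply $V_i$ by $\lambda^{d-2i}$, $0<\lambda\le1$. It is therefore the direct sum of its projections, which is $V_0\oplus\dots\oplus V_j$ by Lemma~\ref{lem:span}. Choose a basis $(f_l)$ in which $f_l$ is the coefficient of $a^{n_l}$ in $\delta(ah_l)$, with $n_l\le N$.

Inverting a Vandermonde matrix gives integers $m_{l1},\dots,m_{lN}$ and $m_l>0$ with
\[
\sum_{q=1}^Nm_{lq}\,\delta(qah_l)=m_l\,a^{n_l}f_l+O(a^{N+1}).
\]
Put $a=|\sigma_l|^{1/n_l}$, multiply by the sign of $\sigma_l$, and sum over $l$. This defines a continuous map
\[
\sigma\longmapsto\sum_lm_l\sigma_lf_l+o(|\sigma|).
\]
By Brouwer's fixed point theorem, every small $v$ is the image of some $\sigma=O(|v|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}, part (1)]
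The coefficients $c^p_l$ with $l$ odd vanish on both spaces, so we must match the $H_j$. A ball contains an embedded copy of $T^{d-1}\times[0,1]$. Hence we can choose metrics on $\orb$ and $M$ that contain isometric flat cylinders $T^{d-1}\times[0,L]$, disjoint from the singular set and wide enough to hold unit balls. Lengthening both cylinders by the same amount leaves every $H_j(\orb)-H_j(M)$ unchanged. So we have as many disjoint flat unit balls as we need.

By Lemma~\ref{lem:relations}, the vector $v=(H_j(\orb)-H_j(M))_{j\le d}$ lies in $V_0\oplus\dots\oplus V_d$. Apply Lemma~\ref{lem:correct} to $v/q$ for a large integer $q$. Insert $q$ copies of each bump in disjoint flat balls, placing those with a plus sign in $M$ and those with a minus sign in $\orb$. Now $H_j(\orb)=H_j(M)$ for $j\le d$. In each space, reserve further disjoint flat balls $B_j$, $j>d$, whose radii may tend to zero.

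Let $j>d$ and suppose that $H_0,\dots,H_{j-1}$ agree. Let $v_j=H_j(\orb)-H_j(M)\in V_j$. For small $\lambda$, apply Lemma~\ref{lem:correct} to $(0,\dots,0,\lambda^{2j-d}v_j)$ and replace each bump $h_\alpha$ by $h^\lambda_\alpha$. By \eqref{eq:scale},
\[
\sum_\alpha\pm\delta(h_\alpha^\lambda)=(0,\dots,0,v_j),\qquad
\|h^\lambda_\alpha\|_{C^r}=O\big(\lambda^{(2j-d)/N-r}\big).
\]
Let $r_j\ge0$ be the largest integer less than $(2j-d)/N$. For small $\lambda$ these bumps fit disjointly into $B_j$ and have $C^{r_j}$ norm less than $2^{-j}$. Inserting them according to their signs makes $H_0,\dots,H_j$ agree.

Since $r_j\to\infty$, the two sequences of metrics converge in $C^\infty$ to Riemannian metrics. By continuity, every $H_j$ agrees in the limit.
\end{proof}

\section{Positive Results}\label{sec:pos}

We first give a condition that the heat invariants of every manifold satisfy. We then show that a generic singular orbifold violates it, treating general $p$ before the sharper statement for $p=0$.

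\subsection{An inequality for manifolds}

\begin{prop}\label{prop:ineq}
For $d\ge2$ and $j\ge3$ there is a constant $C_j>0$, depending only on $d$ and $j$, with the following property. Every Riemannian $d$-manifold $M$ with $|R|\le A$ satisfies
\[
(-1)^ja^p_j(M)\ge-C_jA^j\vol(M)\qquad(0\le p\le d).
\]
\end{prop}

\begin{proof}
All constants in this proof depend only on $d$ and $j$. Let $S=\Ric-\frac{\tau}{2(d-1)}g$ and $Y_{abc}=\nabla_aS_{bc}-\nabla_bS_{ac}$. Integration by parts and the contracted Bianchi identity give
\[
P:=\tfrac12\|\nabla^{j-3}Y\|^2\equiv\|DS\|^2-\|\nabla^{j-3}\operatorname{div}S\|^2=\|D\Ric\|^2-\frac d{4(d-1)}\|D\tau\|^2 .
\]
So, modulo terms \eqref{eq:cubic}, the bracket in \eqref{eq:leading} equals
\[
\left[J\Big(1-4\nu\,\frac{d-2}{d-1}\Big)+\frac d{2(d-1)}-\frac14\right]\|D\tau\|^2+(2+16\nu J)\,P .
\]
Since $0\leq4\nu\le\frac d{d-1}$ and $d(d-2)<(d-1)^2$, both coefficients are positive. By \eqref{eq:bianchi}, $\|DR\|^2\equiv4P+\frac1{d-1}\|D\tau\|^2$. Hence, for some $c>0$,
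\[
(-1)^ja^p_j\ge c\,\|DR\|^2+\big(\text{a universal combination of terms \eqref{eq:cubic}}\big).
\]

Hamilton's interpolation inequalities \cite[Corollaries 12.6 and 12.7]{H82} state that, for $0<i<l$,
\[
\|\nabla^iR\|_{L^{2l/i}}\le C\|R\|_{L^\infty}^{1-i/l}\|\nabla^lR\|^{i/l},\qquad
\|\nabla^iR\|\le C\|R\|^{1-i/l}\|\nabla^lR\|^{i/l},
\]
with constants independent of the metric. By H\"older's inequality and the first of these with $l=j-r$, a term \eqref{eq:cubic} is at most $CA^{r-2}\|\nabla^{j-r}R\|^2$ in absolute value. By the second with $l=j-2$ and Young's inequality, this is at most
\[
\eps\|DR\|^2+C_\eps A^{j-2}\|R\|^2\le\eps\|DR\|^2+C_\eps A^j\vol(M).
\]
Choosing $\eps$ small completes the proof.
\end{proof}

\begin{nota}\label{nota:U}
For an orbifold $\orb$ of dimension $d\geq 2$ and a positive integer $A$, let
\[
\mathcal U^p_A=\big\{g\in\Met(\orb):(-1)^jc^p_{2j}(g)<-C_jA^j\vol(g)\text{ for some }j\ge3\big\}.
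\]
This set is open. The expansion \eqref{eq:expansion} determines the dimension and the volume, and every closed manifold has bounded curvature. So by Proposition~\ref{prop:ineq}, no metric in $\bigcap_A\mathcal U^p_A$ has the same heat expansion on $p$-forms as a manifold.
\end{nota}

\subsection{The dependence of the singular terms on the metric}

In this subsection we assume that some isotropy group of $\orb$ contains a nontrivial orientation-preserving element.

\begin{nota}\label{nota:chart}
Among all such elements, choose one whose fixed set $W$ has the least codimension $k=2m$, and put $n=d-k$. Center a chart at a point of $W$ whose isotropy group $\Gamma$ has the least order. Then $\Gamma$ fixes $W$ pointwise near that point. We obtain coordinates
\[
x=(x',x'')\in\R^n\times\R^k,\qquad W=\{x''=0\},\qquad\Gamma\subset O(k).
\]
By the minimality of $k$, each nontrivial element of $\Gamma^+$ has fixed set exactly $W$. So $\Gamma^+$ is nontrivial and acts freely on $S^{k-1}$.
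\end{nota}

We begin with a model orbifold that has the same local structure. Let $\Gamma$ act on the unit sphere $S^k\subset\R^k\oplus\R$, fixing the two poles, and trivially on a flat torus $T^n$.

\begin{lem}\label{lem:sphere}
For each $p\in\{0,\dots,d\}$, the orbifold $(T^n\times S^k)/\Gamma$ has $s^p_j\ne0$ for infinitely many $j$.
\end{lem}

\begin{proof}
For $0\le q\le 2m-1$, let $\Theta_q(t)$ be the sum, over $\gamma\in\Gamma^+\setminus\{1\}$, of the trace of $\gamma e^{-t\Delta}$ on the coexact $q$-forms of $S^{2m}$. Hodge duality gives $\Theta_q=\Theta_{2m-1-q}$. By the Hodge decomposition on the sphere, $\sum_js^p_jt^j$ is a positive multiple of the asymptotic expansion of
\begin{equation}\label{eq:model}
t^m\Big(\text{constant}+\sum_{q=0}^{2m-1}\tbinom{n+1}{p-q}\Theta_q(t)\Big)
=t^m\Big(\text{constant}+\sum_{q=0}^{m-1}\beta_q\Theta_q(t)\Big).
\end{equation}
The $\beta_q$ are nonnegative and not all zero.

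Fix $q\le m-1$ and put $\rho_q=m-\frac12-q$. The eigenspaces on coexact $q$-forms are the irreducible representations of $SO(2m+1)$ with highest weights $(l,1,\dots,1,0,\dots,0)$, where $l\ge1$ is followed by $q$ ones \cite{IT78}. The eigenvalue is $x^2-\rho_q^2$, where $x=l+\rho_0$. By Weyl's formula, the character at an element with rotation angles $\theta_1,\dots,\theta_m$ is
\[
\frac{\det(\sin x_a\theta_b)}{\det(\sin\rho_{a-1}\theta_b)},\qquad
(x_1,\dots,x_m)=(x,\rho_0,\dots,\widehat{\rho_q},\dots,\rho_{m-1}).
\]
It is understood as a limit when the denominator vanishes. This expression makes sense for every $x\in\frac12+\Z$. Let $f(x)$ be its sum over $\Gamma^+\setminus\{1\}$. Then:
\begin{itemize}
\item $f$ is odd;
\item $f(\rho_q)=(-1)^q(|\Gamma^+|-1)\ne0$, and $f(\rho_a)=0$ for the other $a\in\{0,\dots,m-1\}$;
\item $f$ is a sum of polynomials in $x$ times exponentials $e^{i\theta x}$ with $\theta\in\R\setminus2\pi\Z$.
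\end{itemize}
The last property follows from l'H\^opital's rule, because $\Gamma^+$ acts freely on $S^{2m-1}$. By the second property,
\[
\Theta_q(t)+f(\rho_q)=e^{t\rho_q^2}\sum_{x>0}f(x)e^{-tx^2}.
\]

Consider $G(s)=\sum_{x>0}f(x)e^{-sx}$. It is a nonzero rational function of $e^{-s/2}$ with no pole at a real $s$. For an exponential polynomial, the sums over $x>0$ and over $x<0$ continue to opposite meromorphic functions. Since $f$ is odd, it follows that $G$ is even. Thus $G$ is holomorphic and exponentially decreasing in a strip about the real axis. Consequently
\[
G(s)=\int_0^\infty\mu_q(\xi)\cos(s\xi)\,d\xi,
\]
where $\mu_q$ is real analytic, exponentially decreasing and not identically zero.

The Mellin transform of $G$ shows that $L(z)=\sum_{x>0}f(x)x^{-z}$ is entire, with $L(-2i)=G^{(2i)}(0)$. Mellin inversion then gives $\sum_{x>0}f(x)e^{-tx^2}\sim\sum_iL(-2i)(-t)^i/i!$. Therefore
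\[
\Theta_q(t)+f(\rho_q)\sim\sum_{i\ge0}\frac{t^i}{i!}\int_0^\infty(\xi^2+\rho_q^2)^i\mu_q(\xi)\,d\xi .
\]

Let $\sigma$ be the sum over $q\le m-1$ of the images of the signed measures $\beta_q\mu_q\,d\xi$ under $\xi\mapsto\zeta=(\xi^2+\rho_q^2)^{1/2}$. It is supported in $[\frac12,\infty)$ and has exponentially decreasing tails. If the expansion of \eqref{eq:model} terminated, then for some $i_0$ all even moments of $\zeta^{2i_0}\sigma$ would vanish. The cosine transform of this measure is analytic in a strip, so we would have $\sigma=0$. But let $\rho_q$ be the smallest value with $\beta_q\ne0$. Just above $\rho_q$, only $\mu_q$ contributes to $\sigma$, and $\mu_q$ does not vanish on any interval. This is a contradiction.
\end{proof}

We write $\dot s^p_j(g;h)$ for the derivative of $s^p_j$ at $g$ in the direction $h$. The next proposition shows that once the singular terms depend on the metric at all, they depend on very high derivatives of it.

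\begin{prop}\label{prop:high}
For every $g$ in a dense subset of $\Met(\orb)$, there are infinitely many $j$ with the following property. Some $\Gamma$-invariant symmetric $2$-tensor $h$, compactly supported in the chart of Notation~\ref{nota:chart}, satisfies
\[
h=O(|x''|^{j+1})\qquad\text{and}\qquad\dot s^p_j(g;h)\ne0 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the first variation.} Let $h$ be invariant and supported in the chart. The variation of the heat trace is $-t\Tr(\dot\Delta^pe^{-t\Delta^p})$, where $\dot\Delta^p$ is linear in $h$ and contains at most two derivatives in all. Insert the sum over $\Gamma$ from Section~\ref{ss:heat} and integrate by parts to remove the derivatives from $h$. The identity gives the variations of the $a^p_j$, exactly as on a manifold. The orientation-reversing elements give odd powers of $t^{1/2}$. The remaining terms give
\begin{equation}\label{eq:variation}
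\sum_j\dot s^p_j(g;h)\,t^j\sim\int\langle h(x),T(t,x)\rangle\,dx,
\end{equation}
where $T$ is $\Gamma$-invariant and, for certain smooth tensors $T_{\gamma,i}$,
\[
T(t,x)\sim\sum_{\gamma\in\Gamma^+\setminus\{1\}}e^{-\operatorname{dist}(x,\gamma x)^2/4t}\sum_{i\ge-1}t^i\,T_{\gamma,i}(x).
\]

Now $\operatorname{dist}(x,\gamma x)^2$ is a positive definite quadratic form in $x''$ plus $O(|x''|^3)$. Setting $x''=t^{1/2}z$ and using Taylor's formula, we get
\[
T(t,x',t^{1/2}z)\sim\sum_{l\ge-2}t^{l/2}\,\Phi_l(x',z).
\]
As a function of $z$, each $\Phi_l$ is a finite sum of polynomials times centered Gaussians, and it has parity $(-1)^l$. For fixed $z$, it is a universal real analytic function of a finite jet of $g$ at $(x',0)$. Let $h_r(x',z)$ be the term of degree $r$ in the Taylor series of $h$ in $x''$. Laplace's method applied to \eqref{eq:variation} yields
\begin{equation}\label{eq:moments}
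\dot s^p_j(g;h)=\sum_{k+l+r=2j}\ \iint\langle h_r(x',z),\Phi_l(x',z)\rangle\,dz\,dx' .
\end{equation}

\emph{Step 2: for a dense set of metrics, some $\Phi_l(0,\cdot)$ is nonzero.} Suppose that all the $\Phi_l$ vanished for all jets of $\Gamma$-invariant metrics. On the orbifold of Lemma~\ref{lem:sphere}, each point with nontrivial orientation-preserving isotropy has a chart as in Notation~\ref{nota:chart}. By \eqref{eq:moments}, every $s^p_j$ of that orbifold would be independent of the metric. Scaling would then give $s^p_j=0$ for all $j\ne\frac d2$, contrary to the lemma.

Hence $\Phi_l(0,z)\ne0$ for some $l$, some $z$ and some invariant jet. Realize this jet by a metric $g_1$ on $\orb$. For any $g\in\Met(\orb)$, the value of $\Phi_l(0,z)$ for the metric $(1-\eps)g+\eps g_1$ is analytic in $\eps\in[0,1]$ and nonzero at $\eps=1$. So it is nonzero for arbitrarily small $\eps$.

\emph{Step 3: high moments.} Suppose that $\Phi_l(0,\cdot)\ne0$ for the metric $g$. Its Fourier transform is entire, nonzero and tends to zero along $\R^k$, so it is not a polynomial. Thus for infinitely many $r$ there is a tensor-valued homogeneous polynomial $\eta(z)$ of degree $r$ with
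\[
\int\langle\eta(z),\Phi_l(0,z)\rangle\,dz\ne0 .
\]
By averaging, we may take $\eta$ to be $\Gamma$-invariant. By parity, $j=\frac12(k+l+r)$ is an integer, and $r\ge j+1$ once $r$ is large. Let $h=\varphi(x')\eta(x'')$ near $W$, where $\varphi\ge0$ has small support and $\varphi(0)=1$, and cut it off invariantly away from $W$. Only one term of \eqref{eq:moments} survives, and it is nonzero.
\end{proof}

\begin{lem}\label{lem:amplify}
Let $j\ge3$ and let $h=O(|x''|^{j+1})$ be an invariant symmetric $2$-tensor compactly supported in the chart. Let $\psi\in C_c^\infty(\R)$ equal $1$ near $0$, and put $h_\eps=\psi(|x''|/\eps)h$. Then, for every $B\in\R$, as $\eps\to0$ we have $g+Bh_\eps\to g$ in $C^j$ and
\[
c^p_{2j}(g+Bh_\eps)\longrightarrow c^p_{2j}(g)+B\,\dot s^p_j(g;h).
\]
\end{lem}

\begin{proof}
We have $\|h_\eps\|_{C^j}=O(\eps)$. So $g+Bh_\eps$ is a metric for small $\eps$, and $a^p_j(g+Bh_\eps)\to a^p_j(g)$ by \eqref{eq:cont}.

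In the chart, $s^p_j$ is an integral over $W$ of monomials in the derivatives of the metric, of total order at most $2j-k$. Their coefficients depend only on the values of the metric on $W$. Along $W$ the tensors $h_\eps$ and $h$ have the same derivatives, and those of order at most $j$ vanish. A monomial cannot contain two derivatives of order at least $j+1$. Therefore $s^p_j(g+Bh_\eps)=s^p_j(g)+B\dot s^p_j(g;h)$ exactly.
\end{proof}

\subsection{Positive inverse spectral results for the $p$-spectra}

\begin{thm}\label{thm:generic}
Let $\orb$ be a $d$-dimensional orbifold with nonempty singular set and let $0\le p\le d$. If $p=\frac d2$, assume that some isotropy group contains a nontrivial orientation-preserving element. Then, for generic $g\in\Met(\orb)$, no Riemannian manifold has the same heat expansion on $p$-forms as $(\orb,g)$. In particular, no Riemannian manifold is $p$-isospectral to $(\orb,g)$.
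\end{thm}

\begin{proof}
First suppose that some isotropy group contains a nontrivial orientation-preserving element. By Notation~\ref{nota:U}, it suffices to show that each $\mathcal U^p_A$ is dense.

Let $g$ lie in the dense set of Proposition~\ref{prop:high}, and let $\mathcal N$ be a neighborhood of $g$. For all large $j$, the set $\mathcal N$ contains every smooth metric that is sufficiently close to $g$ in $C^j$. Choose such a $j$ for which the proposition provides a tensor $h$. Then choose $B$ so that
\[
(-1)^j\big(c^p_{2j}(g)+B\,\dot s^p_j(g;h)\big)<-C_jA^j\vol(g).
\]
By Lemma~\ref{lem:amplify}, $g+Bh_\eps\in\mathcal N\cap\mathcal U^p_A$ for small $\eps$.

Now suppose that there is no such element. Then $p\ne\frac d2$, and every singular stratum has odd codimension and isotropy of order two. It suffices to find an odd $l$ for which $c^p_l$ is not identically zero on $\Met(\orb)$. Indeed, by analyticity along segments it is then nonzero on an open dense set, whereas it vanishes on manifolds.

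Let $k$ be the codimension of the singular set. By \eqref{eq:density}, $c^p_k$ is a positive multiple of $K^d_p(k)$, as in \cite{Part2}. So we may assume that $K^d_p(k)=0$. Lemma~\ref{lem:kraw} then gives $3\le k<d$ and $K^d_p(k-2)\ne0$.

Consider the quotient of $S^2\times T^{k-2}\times T^{d-k}$ by the involution that acts on the three factors by a half-turn, by $-1$ and trivially. All its strata have codimension $k$. The traces of this involution composed with $e^{-t\Delta^p}$ have generating function asymptotic to
\[
\big((1+y)^2b(t)-2y\big)\,(1-y)^{k-2}\,(1+y)^{d-k}\,\frac{\vol(T^{d-k})}{(4\pi t)^{(d-k)/2}},
\]
where
\[
b(t)=\sum_{l\ge0}(-1)^le^{-tl(l+1)}=\tfrac12+\tfrac14t+O(t^2).
\]
So on this quotient $c^p_{k+2}$ is a positive constant times $K^d_p(k-2)\vol(T^{d-k})$, and it depends on the metric.

The first variation of $c^p_{k+2}$ near a stratum of codimension $k$ with isotropy of order two is given by a universal local expression. We have just seen that this expression is not identically zero. Hence $c^p_{k+2}$ is not constant on $\Met(\orb)$ either.
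\end{proof}

\begin{remark}\label{rem:middle}
Let $p=\frac d2$. In a chart, the Hodge star is an automorphism of the $p$-forms that commutes with the Laplacian and anticommutes with every orientation-reversing isometry. So those isometries contribute nothing to \eqref{eq:kernel}; compare \cite{GR03}. In the case excluded from Theorem~\ref{thm:generic}, the heat expansion therefore consists of the terms $a^p_j$ alone.
\end{remark}

\subsection{Positive inverse spectral results for the $0$-spectrum}

For functions, the first variation has a definite sign in a suitable conformal direction. This allows us to treat many metrics simultaneously.

\begin{thm}\label{thm:families}
Let $\orb$ be an orbifold with nonempty singular set, and let $\mathcal K\subset\Met(\orb)$ be a countable union of compact sets. For generic $u\in C^\infty(\orb)$, none of the metrics $e^{2u}g$ with $g\in\mathcal K$ has the same heat expansion on functions as a Riemannian manifold.
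\end{thm}

\begin{proof}
If $\orb$ is not locally orientable, then $c^0_l>0$ for some odd $l$ and every metric, so every $u$ works. Otherwise we use Notation~\ref{nota:chart}. We may assume that $\mathcal K$ is compact. For each $A$, the set of $u$ with $e^{2u}\mathcal K\subset\mathcal U^0_A$ is open, and we must show that it is dense. Since $e^{2u_0}\mathcal K$ is compact for every $u_0$, it is enough to show that its closure contains $0$.

Take $j>d$ and put $i=j-m$, so that $2i\ge j+1$ and $2i>n$. Let $u$ be an invariant function supported in the chart and equal to $\varphi(x')|x''|^{2i}$ near $W$, where $\varphi\ge0$ and $\varphi(0)=1$. Write $K_t(x)$ for the scalar heat kernel of $g$ on the diagonal. The usual conformal variation formula reads
\[
\frac d{ds}\Big|_{s=0}\Tr e^{-t\Delta^0_{e^{2su}g}}
=-2t\,\partial_t\int uK_t+\frac{d-2}2\,t\int(\Delta^0u)K_t .
\]

Consider the term of \eqref{eq:kernel} belonging to an element $\gamma\ne1$. By Laplace's method, it contributes $\alpha\,t^{i-n/2}$ plus higher order terms to $\int uK_t$, with $\alpha>0$. Next, $\Delta^0$ is the nonnegative Laplacian and $|x''|^{2i}$ is convex. So $\Delta^0u$ is a nonpositive homogeneous polynomial of degree $2i-2$ in $x''$, plus $O(|x''|^{2i-1})$. The same term therefore contributes $-\alpha'\,t^{i-n/2}$ plus higher order terms to $t\int(\Delta^0u)K_t$, with $\alpha'\ge0$. Its total contribution to the coefficient of $t^{i-n/2}=t^{j-d/2}$ is
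\[
-(2i-n)\alpha-\frac{d-2}2\,\alpha'<0 .
\]
Hence $\dot s^0_j(g;2ug)<0$ for every metric $g$, and this quantity is bounded away from zero on $\mathcal K$.

Put $u_\eps=\psi(|x''|/\eps)u$. Along $W$, the metrics $e^{2Bu_\eps}g$ and $g+2Bu_\eps g$ have the same derivatives of order at most $2j-k$. The proof of Lemma~\ref{lem:amplify} therefore gives $u_\eps\to0$ in $C^j$ and
\[
c^0_{2j}(e^{2Bu_\eps}g)\longrightarrow c^0_{2j}(g)+B\,\dot s^0_j(g;2ug),
\]
uniformly for $g\in\mathcal K$. Taking first $(-1)^jB$ large and then $\eps$ small, we obtain $e^{2Bu_\eps}\mathcal K\subset\mathcal U^0_A$ with $Bu_\eps$ as small as we please in $C^j$. Since $j$ can be arbitrarily large, the proof is complete.
\end{proof}

\end{document}
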